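# Length spectrum of large genus random metric maps with arbitrarily many faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a uniformly random metric map of genus $g$ with faces of prescribed lengths. With no assumption on the number of faces or on their lengths, we prove that the tight length spectrum, rescaled explicitly, converges as $g\to\infty$ to the Mirzakhani–Petri Poisson process. The spectrum of all non-peripheral cycles has the same limit when the effective number of short faces is $o(\sqrt g)$, and this threshold is sharp. This extends a theorem of Barazer, Giacchetto and Liu, in which the number of faces is fixed.

## 1. Introduction

A *metric map*, or *metric ribbon graph*, is a connected graph with a positive length on each edge and a cyclic order at each vertex. All valencies are assumed to be at least $3$. Thickening the edges produces an oriented surface $\Sigma$, whose boundary components are the *faces*. Capping the faces with discs produces a closed surface $\widehat\Sigma$. The metric maps of genus $g$ with $n$ labelled faces of lengths $L=(L_1,\dots,L_n)$ form a moduli space of finite volume, on which Kontsevich based his proof of Witten's conjecture [Kon92]. We write $\mathbf G_{g,L}$ for a uniformly random point of this space, and $|L|=\sum_i L_i$.

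Several models of large genus surfaces lead to the Poisson point process $\Pi$ on $\mathbb R_{\ge0}$ of intensity
$$\lambda(\ell)=\frac{\cosh\ell-1}{\ell}.$$
Mirzakhani and Petri found it for hyperbolic surfaces [MP19], and Janson and Louf for unicellular maps [JL23]. Barazer, Giacchetto and Liu [BGL25] proved that it describes the short cycles of $\mathbf G_{g,L}$ when $n$ is fixed and $|L|\sim12g$. Here we let $n$ and $L$ depend on $g$ in an arbitrary way.

### 1.1. The results

Curves are unoriented throughout. A *cycle* is a closed walk with no repeated vertex or edge. A curve is *peripheral* if it is homotopic in $\Sigma$ to a face. We attach three multisets to a metric map $G$.

- $\Lambda(G)$ lists the lengths of the non-peripheral cycles. This is the spectrum studied in [BGL25].
- $\bar\Lambda(G)$ lists the lengths of all primitive, non-peripheral, non-backtracking closed walks.
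- The *tight spectrum* $\widehat\Lambda(G)$ lists, for each primitive non-trivial free homotopy class of $\widehat\Sigma$, the length of a shortest closed walk in that class.

When the faces are numerous, many short cycles merely surround a few of them. The tight spectrum ignores such cycles.

To define the relevant scale, set
$$f_i(v)=\sum_{j\ge0}\frac{(L_i^2v/2)^j}{j!^2},\qquad a_i(v,z)=\sum_{k\ge0}\frac{3z^k}{(2k+3)!!}\,f_i^{(k+1)}(v).$$
By Lemma 4.1, for $g\geq2$ the function
$$\sum_{i=1}^n\log\bigl(f_i(u)+\beta a_i(u,x)\bigr)+(2g-2)\log\beta-(3g-3)\log x-(2g-2+n)\log(u+\beta)\tag{1.1}$$
has a unique critical point $(u,x,\beta)\in\mathbb R_{>0}^3$. We put $\mu=1/(2\sqrt x)$.

We say that point processes converge *locally in total variation* if their restrictions to each interval $[0,T]$ converge in total variation. This implies convergence in distribution.

**Theorem A.** *Let $n=n(g)\ge1$ and $L=L(g)\in\mathbb R_{>0}^n$ be arbitrary. As $g\to\infty$, the process $\mu^{-1}\widehat\Lambda(\mathbf G_{g,L})$ converges to $\Pi$ locally in total variation. For each $T$, with probability tending to $1$, the classes of length at most $T\mu$ are realised by disjoint cycles whose union does not separate $\widehat\Sigma$. Moreover:*

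1. *if $n=o(g)$, then $\mu\sim|L|/(12g)$;*
2. *if $n/g\to\infty$ and all faces have length $L_0$, then $\mu\sim\frac{L_0}{2r_0}\bigl(\frac{(r_0^2-4)\,n}{45\,g}\bigr)^{1/4}$, where $r_0\approx2.58$ solves the Bessel equation $r_0I_1(r_0)=2I_0(r_0)$.*

Since the sequences are arbitrary, the convergence is uniform in $n$ and $L$. Looking at the first point of the process gives the following.

**Corollary B.** *For arbitrary $n$ and $L$, the length $\mathrm{sys}$ of the shortest cycle that is non-contractible in $\widehat\Sigma$ satisfies*
$$\lim_{g\to\infty}\mathbb P\bigl[\mathrm{sys}(\mathbf G_{g,L})\le t\mu\bigr]=1-\exp\Bigl(-\int_0^t\lambda(\ell)\,d\ell\Bigr).$$

We now return to all cycles. After rescaling we may assume $|L|=12g$. The effective number of short faces is then
$$W=\sum_{i=1}^n\frac{L_i/2}{\sinh(L_i/2)}\le n .$$

**Theorem C.** *Assume $|L|=12g$ and $W=o(\sqrt g)$. Then $\Lambda(\mathbf G_{g,L})$ and $\bar\Lambda(\mathbf G_{g,L})$ converge to $\Pi$ locally in total variation.*

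This contains the main theorem of [BGL25], and it covers all face lengths when $n=o(\sqrt g)$. In [BGL25] the number of points of $\bar\Lambda$ in an interval is shown to have infinite expectation. Theorem C shows that this obstructs the convergence of moments, but not the convergence in law.

If all faces have length $12g/n$, then $W=6g/\sinh(6g/n)$. The hypothesis of Theorem C then reads $12g/n-\log g\to+\infty$, which allows $n\sim12g/\log g$. It cannot be relaxed to $W=O(\sqrt g)$.

**Theorem D.** *If all faces have length $12g/n$ and $12g/n-\log g$ stays bounded, then $\Lambda(\mathbf G_{g,L})$ does not converge in distribution to $\Pi$.*

### 1.2. Related works and proof strategy

The work closest to Theorem A is that of Budd and Lions [BL25]. They obtain $\Pi$ as the limit of the tight spectrum of Weil–Petersson hyperbolic surfaces with a random number $n\gg g^3$ of cusps. They ask whether this persists in the other regimes, and for a deterministic number of cusps. Theorem A answers the analogous questions for metric maps. The recent paper [WLQ+26] proves uniform asymptotics for Weil–Petersson volumes, together with Poisson limits for geodesics on a shrinking scale, and leaves the tight spectrum aside.

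As in [MP19, BGL25, BL25], we compute factorial moments with an integration formula, here that of [ABCGLW]. Cutting along tight curves produces surfaces with tight boundaries, a notion developed for maps in [BGM22]. We compute their volumes by adapting the decomposition of Budd and Zonneveld [BZ23] to ribbon graphs. In the resulting formula the faces contribute no insertion of $\tau_0$. This is exactly the setting of the uniform asymptotics of Guo, Yang and Zagier [GYZ26], which strengthen those of Aggarwal [Agg21].

All the moments are then expressed through one sequence $Q(k)$. The main new ingredient is a ratio limit theorem for this sequence that is uniform in $n$ and $L$ (Theorem 3.4). We prove it in Section 4, by combining rough saddle-point bounds with a convexity property of $Q$. Theorems C and D are proved in Section 5.

### 1.3. Outlook

Theorem D shows that the threshold in Theorem C is optimal, but we do not characterise all sequences $L(g)$ for which $\Lambda$ converges to $\Pi$. We also do not treat windows $[0,T]$ that grow with $g$. Our proof relies on positivity properties of Kontsevich volumes, and it does not settle the hyperbolic questions of [BL25].

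## 2. Background

We write $S(t)=\sinh(t)/t$. The letters $c,C$ denote positive constants that may change from line to line and never depend on $g,n,L$. The symbol $\preceq$ denotes coefficientwise inequality.

### 2.1. The length function and the integration formula

Let $V_{h,p}(\ell)$ be the Kontsevich volume of the moduli space of metric ribbon graphs of genus $h$ with boundary lengths $\ell=(\ell_1,\dots,\ell_p)$. The volume form is proportional to Lebesgue measure on the cells of trivalent graphs.

Each edge has a *dual arc*, which crosses its ribbon and is weighted by the length of the edge. For a curve or arc $\gamma$ transverse to the dual arcs, let $|\gamma|$ be the total weight of its crossings. The length $\ell(\gamma)$ of a closed curve is the minimum of $|\cdot|$ over its homotopy class in $\Sigma$. It equals the length of the corresponding non-backtracking walk.

A *multicurve* is an ordered tuple of disjoint, non-contractible, non-peripheral, pairwise non-isotopic simple closed curves, up to isotopy. Its components can be drawn so as to realise their lengths simultaneously. Cutting along them gives a metric ribbon graph on each piece, and closed curves inside a piece keep their lengths [ABCGLW].

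The mapping class group orbit of a multicurve is encoded by a stable graph $\Gamma$. It has a vertex $\mathsf v$ for each piece, a labelled edge for each curve, and a leaf for each boundary component.

**Theorem 2.1** ([ABCGLW, §3.3], normalised as in [BGL25]). *Let $\Gamma$ have $r$ edges and let $F\ge0$ be measurable. Let $\Xi_{\mathsf v}\geq0$ be measurable functions on the moduli spaces of the pieces, such that the integrand below is well defined. Then*
$$\int\sum_{\gamma\in\Gamma}F(\ell(\gamma))\prod_{\mathsf v}\Xi_{\mathsf v}(G|_{\mathsf v})\,dG=\frac1{|\mathrm{Aut}\,\Gamma|}\int_{\mathbb R_{>0}^r}F(\ell)\prod_{\mathsf v}\Bigl(\int\Xi_{\mathsf v}\Bigr)\prod_{s=1}^r\ell_s\,d\ell_s .$$
*Here $\int\Xi_{\mathsf v}$ is the integral over the moduli space of the piece, with the boundary lengths prescribed by $L$ and $\ell$.*

**Lemma 2.2.** *Fix the boundary lengths. Almost everywhere, the length of a non-peripheral simple closed curve differs from that of every other simple closed curve, including the boundary components.*

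*Proof.* On a trivalent cell, $\ell(\gamma)$ is the linear form in the edge lengths whose coefficients are the intersection numbers of $\gamma$ with the dual arcs. Suppose $\ell(\gamma)=\ell(\gamma')$ on a set of positive measure. Then the two forms differ by a rational combination of the forms of the boundary components.

After clearing denominators, we obtain two systems of disjoint curves with the same intersection numbers. They consist of $N\geq1$ copies of $\gamma$, respectively $\gamma'$, together with peripheral curves. These intersection numbers are normal coordinates for an ideal triangulation, so the two systems are isotopic. Hence $\gamma=\gamma'$. ∎

### 2.2. Connection with intersection numbers

For $X=2h-2+p>0$ and $d\in\mathbb Z_{\ge0}^p$ with $|d|=3h-3+p$, normalise the $\psi$-class intersection numbers by
$$\mathsf C(d)=\frac{4^h\prod_i(2d_i+1)!!}{3^X(X-1)!}\,\langle\tau_{d_1}\cdots\tau_{d_p}\rangle_h .$$
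Kontsevich's formula [Kon92] reads
$$V_{h,p}(\ell)=\sum_d\langle\tau_{d_1}\cdots\tau_{d_p}\rangle_h\prod_i\frac{\ell_i^{2d_i}}{2^{d_i}d_i!}=\frac{3^X(X-1)!}{4^h}\sum_d\mathsf C(d)\prod_i\frac{\ell_i^{2d_i}}{(2d_i+1)!}.\tag{2.1}$$

**Theorem 2.3** ([GYZ26, Theorem 1]). *As $h\to\infty$, we have $\mathsf C(d)=1/\pi+O(1/h)$, uniformly in $p\geq1$ and in $d\in\mathbb Z_{\ge1}^p$.*

Zero entries are treated in [GYZ26, Theorem 2]. The following simple version suffices for us.

**Lemma 2.4.** *The numbers $\mathsf C(d)$ are bounded. If $h$ is large and $d$ has $\zeta$ zero entries, then $\mathsf C(d)=\frac1\pi\exp\bigl(O((1+\zeta^2)/h)\bigr)$ uniformly.*

*Proof.* By the dilaton equation, deleting an entry $1$ does not change $\mathsf C$. Suppose that $d$ has length $p$, has no entry $1$, and has $\zeta$ zeros. The string equation gives
$$\mathsf C(d,0)=\sum_{i:\,d_i\ge1}\frac{2d_i+1}{3X}\,\mathsf C(d-\mathbf 1_i).$$
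The weights add up to $1+(2-\zeta)/(3X)$, and each $d-\mathbf 1_i$ has $\zeta$ zeros.

Apply these two reductions until reaching $(0,0,0)$, $(1)$, or a tuple with all entries at least $2$. There are finitely many such terminal tuples in each genus, so their values are bounded by Theorem 2.3. Along the way each value of $\zeta$ occurs at most once, and $X\ge\max(1,2h-2+\zeta)$. Multiplying the total weights proves both claims. ∎

### 2.3. The method of moments and two elementary tools

**Lemma 2.5.** *Let $\eta_g$ be point processes on $[0,T]$, and let $\nu$ be a finite measure. Suppose that, for each $r\geq1$, the factorial moment measure $M_r$ of $\eta_g$ converges to $\nu^{\otimes r}$ in total variation. Then $\eta_g$ converges in total variation to the Poisson process of intensity $\nu$.*

*Proof.* Let $E\subset[0,T]^k$ be symmetric. By Bonferroni's inequality, the probability that $\eta_g$ has exactly $k$ points, forming an element of $E$, is at least
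$$\frac1{k!}\sum_{j=0}^{2q+1}\frac{(-1)^j}{j!}M_{k+j}(E\times[0,T]^j).$$
Let $g\to\infty$ and then $q\to\infty$. This bounds the probability below by its Poisson value minus $o(1)$, uniformly in $E$. Summing over $k\le k_0$ and letting $k_0\to\infty$ gives the same bound uniformly over all events. ∎

**Lemma 2.6.** *Let $k$ be a random non-negative integer with weights $w_k$ satisfying $(k+a)w_{k+1}=r_kw_k$, where $a\ge1$ and $r_k$ is non-increasing. Then $\mathrm{Var}\,k\le a\,\mathbb Ek$.*

*Proof.* The recursion gives $\mathbb Er_k\le\mathbb Ek+a-1$ and $\mathbb E[k(k-1)]\le\mathbb E[kr_k]$. Monotonicity gives $\mathbb E[kr_k]\le\mathbb Ek\,\mathbb Er_k$. ∎

For $\xi\ge0$, consider the law $\varpi(m;\xi)=\xi^{2m}/((2m)!\cosh\xi)$ on the integers $m\geq0$. We have $\varpi(0;\xi)\ge e^{-\xi}$. Stirling's formula gives
$$\varpi(m;\xi)\le\frac C{\sqrt{m+1}},\qquad\varpi(m;\xi)\ge\frac c{\sqrt m}\,e^{-(\xi-2m)^2/(2m)}\quad\text{if }\xi\ge m\ge1 .\tag{2.2}$$
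Suppose that $\xi$ is random and that $J$ has conditional law $\varpi(\cdot\,;\xi)$. Then $\mathbb E[2J\mid\xi]=\xi\tanh\xi\in[\xi-1,\xi]$. Hence, for every constant $a$,
$$\|\xi-2a\|_{2}\le2\|J-a\|_{2}+1 .\tag{2.3}$$

## 3. The tight length spectrum

From now on $g$ is large, and we write $\chi=2g-2$ and $K=3g-3$.

### 3.1. Setup

In order to cut along curves, we need boundary components that are not capped. Let $Y$ be a surface carrying a metric ribbon graph, whose boundary components are divided into *faces* and *holes*. Let $\widehat Y$ be obtained by capping the faces.

For a class $\alpha$ of non-contractible simple closed curves in $\widehat Y$, let $\hat\ell(\alpha)$ be the least length of a simple closed curve of $Y$ in $\alpha$. The minimum exists because the set of lengths is discrete. A curve or hole attaining it is *tight*. By Lemma 2.2 the tight representative is almost surely unique, unless $\widehat Y$ is an annulus with two holes of equal length.

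Consider a multicurve $\gamma$ of $Y$ whose components are non-contractible in $\widehat Y$. Call it *locally tight* if no simple closed curve disjoint from $\gamma$, and isotopic in $\widehat Y$ to a component $\gamma_s$, is shorter than $\gamma_s$. This is a condition on the pieces cut out by $\gamma$. The next lemma is a classical exchange argument; compare [FHS82, CL07].

**Lemma 3.1.** *Let $\gamma$ be locally tight. Every class $\alpha$ that has zero intersection number with $\gamma$ in $\widehat Y$ has a tight representative disjoint from $\gamma$. In particular the components of $\gamma$ are tight, and pairwise disjoint classes have disjoint tight representatives.*

*Proof.* Draw $\gamma$ so that it realises its lengths. Among the simple curves $\delta$ in $\alpha$ with $|\delta|=\hat\ell(\alpha)$, choose one with the fewest crossings with $\gamma$. Suppose there is a crossing. The bigon criterion [FM12, Proposition 1.7] gives an innermost bigon in $\widehat Y$, with sides $\delta'\subset\delta$ and $\gamma'\subset\gamma_s$.

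Replace $\gamma'$ by $\delta'$ in $\gamma_s$, and push the result off $\gamma$. This gives a simple curve of $Y$, disjoint from $\gamma$ and isotopic to $\gamma_s$ in $\widehat Y$. Local tightness therefore gives $|\delta'|\ge|\gamma'|$. Pushing $\delta$ across the bigon now removes two crossings without increasing $|\delta|$, a contradiction.

The last assertion follows by adding the classes one at a time. ∎

Theorem A will follow from three claims about multicurves of $\widehat\Sigma$ of bounded length.

- (a) Non-separating multicurves have the factorial moments of $\Pi$.
- (b) Separating multicurves with a given number of components have expected number $O(1/g)$.
- (c) Any crossing between short curves produces a short separating multicurve.

### 3.2. Tight volumes

We work in the ring $\mathbb R[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2)$, with $\epsilon^I=\prod_{i\in I}\epsilon_i$ for $I\subset[n]$. Set
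$$\mathcal V_{h,p}(\ell)=\sum_{I\subset[n]}\epsilon^I\,V_{h,p+|I|}(\ell,L_I),$$
with unstable terms omitted. We regard $\ell=(\ell_1,\dots,\ell_p)$ as the lengths of holes and $L_I$ as the lengths of faces. Define $\mathcal T_{h,p}(\ell)$ in the same way, using the volume of the subset on which all holes are tight.

Put $f=\sum_i\epsilon_if_i$. Let $U$ be the nilpotent solution of $U=f(U)$; it has non-negative coefficients. The next statement is the ribbon graph counterpart of the volume formula of [BZ23].

**Proposition 3.2.** *If $2h-2+p>0$, then*
$$\mathcal T_{h,p}(\ell)=\sum_{e\in\mathbb Z_{\ge0}^p}\prod_{s=1}^p\frac{\ell_s^{2e_s}}{2^{e_s}e_s!}\sum_{m\ge0}\frac1{m!}\sum_{d\in\mathbb Z_{\ge1}^m}\langle\tau_{e_1}\cdots\tau_{e_p}\tau_{d_1}\cdots\tau_{d_m}\rangle_h\prod_{j=1}^mf^{(d_j)}(U).$$

*Proof.* We use the variables $y_s=\ell_s^2/2$, so that $\ell_s\,d\ell_s=dy_s$.

*Cutting.* Let $\mathcal H(y,y')$ be the generating series of volumes in genus $0$, with two holes and at least one face, such that the second hole is tight. It vanishes for $y'>y$.

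Consider an annulus $\widehat Y$ with $y_1>y_2$. Its tight core curve is either the second hole or an interior curve with faces on both sides. By Lemma 3.1, an interior core curve is tight exactly when it is a tight hole of both pieces. Theorem 2.1 gives
$$\mathcal V_{0,2}(y_1,y_2)=\mathcal H(y_1,y_2)+\int_0^{y_2}\mathcal H(y_1,y)\,\mathcal H(y_2,y)\,dy .\tag{3.1}$$
This determines $\mathcal H$, by induction on the number of faces.

If $2h-2+p>0$, cut instead along the tight curves isotopic to those holes that are not tight. By Lemma 3.1 these curves are disjoint. They are characterised by being tight in the annuli that they cut off, and by leaving a central piece with tight holes. Hence
$$\mathcal V_{h,p}=\prod_{s=1}^p(1+\mathcal H_s)\,\mathcal T_{h,p},\tag{3.2}$$
where $\mathcal H_s$ is the integral operator with kernel $\mathcal H$ in the variable $y_s$.

*The string equation.* We use the change of variables of [IZ92]. Let $F_h(t)$ be the generating series of the genus $h$ intersection numbers. For the moment let $f(v)=\sum_dt_dv^d/d!$ with arbitrary formal $t_d$, and put $t_d(v)=f^{(d)}(v)-\delta_{d,0}v$. The string equation says that $\frac d{dv}F_h(t(v))=-\frac12\delta_{h,0}\,t_0(v)^2$. Thus
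$$F_h(t)=F_h(t(v))+\frac{\delta_{h,0}}2\int_0^v(f(w)-w)^2\,dw .$$
Apply $\partial_{t_{e_1}}\cdots\partial_{t_{e_p}}$ at fixed $v$, multiply by $\prod_sy_s^{e_s}/e_s!$, and sum over $e$. Then specialise to $f=\sum_i\epsilon_if_i$ and $v=U$, so that $t_0(v)=0$. By (2.1), the left-hand side becomes $\mathcal V_{h,p}$.

Suppose $2h-2+p>0$. The integral is quadratic in $t$, so it disappears. Since $\partial t_d(v)/\partial t_e=v^{e-d}/(e-d)!$ for $e\geq d$, we obtain
$$\mathcal V_{h,p}=\prod_{s=1}^pe^{U\mathcal J_s}\,\mathcal T'_{h,p}.\tag{3.3}$$
Here $\mathcal T'_{h,p}$ is the right-hand side of the proposition, and $\mathcal J_s$ is integration from $0$ to $y_s$.

For $(h,p)=(0,2)$, the second derivatives of $F_0$ vanish at $t_0=0$ for dimension reasons. In this case we obtain
$$\mathcal V_{0,2}(y_1,y_2)=\int_0^U\sum_{a,b\ge0}\frac{(y_1w)^a(y_2w)^b}{a!^2\,b!^2}\,dw .\tag{3.4}$$

*Comparison.* The operator $e^{U\mathcal J}-1$ has kernel $\phi(y-y')$, where $\phi(y)=\sum_{j\ge1}U^jy^{j-1}/(j!(j-1)!)$. The Laplace transform of $\phi$ is $e^{U/q}-1$. Substitute this kernel for $\mathcal H$ in the right-hand side of (3.1), and extend the result symmetrically in $(y_1,y_2)$. Its double Laplace transform is
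$$\frac{e^{U/q_1+U/q_2}-1}{q_1+q_2},$$
which is also that of (3.4). Therefore $1+\mathcal H_s=e^{U\mathcal J_s}$. This operator is invertible, so (3.2) and (3.3) give $\mathcal T_{h,p}=\mathcal T'_{h,p}$. ∎

### 3.3. Volume estimates

Define
$$\Phi(z)=1-\sum_{i=1}^n\epsilon_ia_i(U,z)=1-3\sum_{d\ge1}\frac{f^{(d)}(U)}{(2d+1)!!}\,z^{d-1}.$$

**Corollary 3.3.** *Let $X=2h-2+p>0$. Each $\epsilon$-coefficient of $\mathcal T_{h,p}(\ell)$ is at most $C$ times the corresponding coefficient of*
$$\frac{3^X(X-1)!}{4^h}\,[z^{3h-3+p}]\ \Phi(z)^{-X}\prod_{s=1}^pS(\ell_s\sqrt z).$$
*For fixed $p$ and $h\to\infty$, it equals $1/\pi+O(1/h)$ times that coefficient, uniformly in $n,L,\ell$.*

*Proof.* Write the intersection numbers in Proposition 3.2 in terms of $\mathsf C(e,d)$. All terms are non-negative, and $(e,d)$ has at most $p$ zeros, so Lemma 2.4 applies. If $\mathsf C$ is replaced by $1$, the sum over $m$ is the binomial series of $\Phi^{-X}$. The dimension constraint is $|e|+\sum_j(d_j-1)=3h-3+p$. ∎

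We set
$$Q(k)=[\epsilon^{[n]}z^k]\,\Phi(z)^{-\chi}>0 .$$
The case $p=0$ of the corollary gives $V_{g,n}(L)\sim\pi^{-1}3^\chi(\chi-1)!\,4^{-g}Q(K)$. The following theorem is proved in Section 4.

**Theorem 3.4** (Main estimate). *Let $x$ be given by the critical point of (1.1). For large $g$ and all $n,L$,*
$$\log\frac{Q(K-j)}{x^jQ(K)}\le CjK^{-1/6}\qquad(0\le j\le K).$$
*For $0\le j\le K^{5/6}$, the left-hand side is also at least $-CjK^{-1/6}$.*

Multiplying $L$ by a constant multiplies $\mu$ by the same constant. In the rest of this section we therefore assume $\mu=1$, that is, $x=1/4$.

### 3.4. Non-separating multicurves

Let $\Gamma$ be an orbit of multicurves of $\widehat\Sigma$ with $r$ components. Write $(g_{\mathsf v},p_{\mathsf v})$ for the types of its pieces. Each multicurve in $\Gamma$ has almost surely a unique tight lift to $\Sigma$. By Lemma 3.1, a lift is tight exactly when all holes of all its pieces are tight.

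The orbits of lifts correspond to the distributions of the faces among the vertices of $\Gamma$, modulo $\mathrm{Aut}\,\Gamma$. Apply Theorem 2.1 to each orbit and use the orbit–stabiliser formula. The mean measure of the vectors $\hat\ell(\gamma)$, for $\gamma\in\Gamma$, then has density
$$\frac{\ell_1\cdots\ell_r}{|\mathrm{Aut}\,\Gamma|\;V_{g,n}(L)}\;[\epsilon^{[n]}]\prod_{\mathsf v}\mathcal T_{g_{\mathsf v},p_{\mathsf v}}(\ell_{\mathsf v}).\tag{3.5}$$
Write $\prod_{s=1}^rS(\ell_s\sqrt z)^2=\sum_jc_j(\ell)z^j$.

**Proposition 3.5.** *For the orbit of non-separating multicurves with $r$ components, the density (3.5) converges to $\prod_s\lambda(\ell_s)$, uniformly on $[0,T]^r$.*

*Proof.* There is one piece, of type $(g-r,2r)$, and $|\mathrm{Aut}\,\Gamma|=2^r$. By Corollary 3.3, the density is
$$(1+o(1))\,2^r\,\ell_1\cdots\ell_r\sum_jc_j(\ell)\,\frac{Q(K-r-j)}{Q(K)} .$$
By Theorem 3.4, each ratio tends to $4^{-r-j}$, and all the ratios are at most $2^{-r-j}$ for large $g$. By dominated convergence, the limit is $\prod_s\frac12\ell_sS(\ell_s/2)^2=\prod_s\lambda(\ell_s)$. ∎

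### 3.5. The negligible terms

Let $N^{\mathrm{sep}}_r(B)$ be the number of multicurves of $\widehat\Sigma$ with $r$ components, each satisfying $\hat\ell\le B$, whose complement is disconnected.

**Proposition 3.6.** *For fixed $r$ and $B$, we have $\mathbb E[N_r^{\mathrm{sep}}(B)]=O(1/g)$.*

*Proof.* Put $X_{\mathsf v}=2g_{\mathsf v}-2+p_{\mathsf v}\geq1$. We have
$$\sum X_{\mathsf v}=\chi,\qquad\sum(3g_{\mathsf v}-3+p_{\mathsf v})=K-r,\qquad\sum g_{\mathsf v}\ge g-r.$$
For series with non-negative coefficients, a product of coefficients is at most the corresponding coefficient of the product. By Corollary 3.3 and Theorem 3.4, on $[0,B]^r$ the density (3.5) is therefore at most
$$C_{r,B}\,\frac{\prod_{\mathsf v}(X_{\mathsf v}-1)!}{(\chi-1)!}\sum_jc_j(\ell)\frac{Q(K-r-j)}{Q(K)}\le C'_{r,B}\,\frac{\prod_{\mathsf v}(X_{\mathsf v}-1)!}{(\chi-1)!}.$$
There are boundedly many graphs with $r$ edges, and the $X_{\mathsf v}$ determine the genera. It remains to sum the last fraction over the compositions of $\chi$ into a fixed number, at least two, of parts.

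For two parts, the two extreme terms equal $1/(\chi-1)$ and the others are $O(\chi^{-2})$. The sum is thus $O(1/\chi)$. The general case follows by induction on the number of parts. ∎

Fix $T$, and call a simple class *short* if $\hat\ell\le T$. Let $\mathcal G$ be the event that $N^{\mathrm{sep}}_r(4T)=0$ for $r=1,2,3$. Then $\mathbb P[\mathcal G]\to1$.

We use the following observation twice. Suppose that $P\subset\widehat\Sigma$ has Euler characteristic $-1$ and that its boundary components are non-contractible. After discarding parallel copies, these components form a separating multicurve, because $g\ge2$.

**Lemma 3.7.** *Let $\gamma$ be a non-separating multicurve of short classes. Suppose that a short class has positive intersection number with $\gamma$. Then appending one or two classes with $\hat\ell\le4T$ makes $\gamma$ a separating multicurve.*

*Proof.* Draw $\gamma$ and the crossing curve $\delta$ so that they realise $\hat\ell$, with the components of $\gamma$ disjoint. Some arc of $\delta\setminus\gamma$ is essential in $\widehat\Sigma$ cut along $\gamma$; otherwise $\delta$ could be homotoped into $\gamma$.

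Take a regular neighbourhood of this arc and of the boundary components that it meets. It is a pair of pants with non-contractible boundary. Its one or two other boundary curves run at most twice along the arc and along at most two copies of components of $\gamma$. They therefore have length at most $4T$. Append those that are not parallel to curves already present. ∎

**Lemma 3.8.** *On $\mathcal G$, the following hold.*

1. *Short classes are pairwise disjoint.*
2. *Every connected subgraph of total length at most $2T$ has cyclic image in $\pi_1(\widehat\Sigma)$.*
3. *The primitive classes containing a closed walk of length at most $T$ are exactly the short simple classes. Their minimal lengths equal $\hat\ell$ and are realised by pairwise disjoint cycles.*

*Proof.* (1) Short classes are non-separating on $\mathcal G$, so this follows from Lemma 3.7.

(2) Abelian subgroups of $\pi_1(\widehat\Sigma)$ are cyclic. If the image is not cyclic, choose a spanning tree and two further edges whose loops do not commute in $\pi_1(\widehat\Sigma)$. A regular neighbourhood $P$ of the tree and these two edges has Euler characteristic $-1$ and boundary length at most $4T$.

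If a boundary component of $P$ bounded a disc, then $P$ would lie in a disc, an annulus or a torus, and its image would be abelian. Thus $\partial P$ gives a separating multicurve that is excluded by $\mathcal G$.

(3) Take a shortest walk, of length at most $T$, in a primitive class. Its support has non-trivial cyclic image, so it contains a non-contractible cycle. This cycle is simple, hence primitive [FM12, Proposition 1.4]. The walk and the cycle thus represent generators of the same cyclic group, and so the same unoriented class. The cycle is no longer than the walk.

If two such cycles in distinct classes met, their union would contradict (2). ∎

*Proof of the convergence statements in Theorem A.* Call a short class *isolated* if it has zero intersection number with every short class. Let $\eta$ be the point process of the lengths of the isolated classes.

An $r$-tuple of distinct isolated classes is a multicurve. By Lemma 3.7, the number of non-separating multicurves of $r$ short classes that contain a non-isolated class is at most $N^{\mathrm{sep}}_{r+1}(4T)+N^{\mathrm{sep}}_{r+2}(4T)$.

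Hence the $r$-th factorial moment measure of $\eta$ differs in total variation from the measure in Proposition 3.5 by at most $\sum_{k=r}^{r+2}\mathbb E[N_k^{\mathrm{sep}}(4T)]=o(1)$. By Lemma 2.5, $\eta$ converges in total variation to the restriction of $\Pi$ to $[0,T]$.

By Lemma 3.8, on $\mathcal G$ the process $\eta$ is the restriction of $\widehat\Lambda$ to $[0,T]$, and it is realised by disjoint cycles. The number of these cycles is bounded in probability. Proposition 3.6 therefore shows that their union is non-separating with probability tending to $1$. ∎

The asymptotics of $\mu$ are proved in Section 4.4.

## 4. Proof of the main estimate

We no longer assume $\mu=1$. The plan is to bound $x^kQ(k)$ above for all $k\le2K$, and below for $k=K$, with a loss $e^{O(K^{2/3})}$. Convexity then turns these rough bounds into a ratio estimate.

### 4.1. The saddle point

Write $Z_i=f_i(u)+\beta a_i(u,x)$ and $t=(n+\chi)/(u+\beta)$. The critical point equations of (1.1) are
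$$\sum_i\frac{\partial_uZ_i}{Z_i}=t,\qquad\sum_i\frac{x\,\partial_xZ_i}{Z_i}=K,\qquad\sum_i\frac{\beta a_i}{Z_i}=t\beta-\chi .\tag{4.1}$$
The last equation is equivalent to $\sum_if_i/Z_i=tu$.

**Lemma 4.1.** *The system (4.1) has a unique positive solution.*

*Proof.* Consider the problem of minimising
$$-\chi\log\Bigl(1-\sum_iw_ia_i(u,x)\Bigr)-K\log x-\sum_i\log w_i$$
over positive $(u,x,w_1,\dots,w_n)$ with $\sum w_ia_i<1$ and $\sum w_if_i(u)\le u$.

In logarithmic coordinates the domain is convex and has interior points. The objective is strictly convex there, because its first term is a positive series containing the monomials $w_i$, $w_iu$ and $w_ix$.

The objective is at least $-K\log x+\sum_i\log\max(a_i,f_i/u)$. This tends to infinity when $(u,x)$ leaves every compact subset of $\mathbb R_{>0}^2$. It follows that the sublevel sets are compact. There is thus a unique minimiser, and it is characterised by the Kuhn–Tucker conditions.

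With $s=\chi/(1-\sum w_ia_i)$ and a multiplier $t\ge0$, these conditions are
$$\frac1{w_i}=sa_i+tf_i,\qquad t=\sum_iw_i(s\,\partial_ua_i+tf_i'),\qquad K=s\sum_iw_i\,x\,\partial_xa_i,\qquad t\Bigl(u-\sum_iw_if_i\Bigr)=0 .$$
The second forces $t>0$. Under the substitution $\beta=s/t$ and $w_i=1/(tZ_i)$, they are equivalent to (4.1) with $t=(n+\chi)/(u+\beta)$. ∎

### 4.2. Auxiliary random variables

For each $i$ independently, choose a monomial of the expansion of $Z_i$ in $u,x,\beta$, with probability proportional to its value at the critical point. We use the following notation.

- $A$ is the set of indices $i$ whose monomial comes from $\beta a_i$, and $m=n-|A|$.
- $j_i$ and $k_i$ are the exponents of $u$ and $x$. We put $J=\sum j_i$ and $\mathsf K=\sum k_i$.
- $\kappa_i=k_i+\mathbf 1_{i\in A}$ is the order of the derivative of $f_i$ that occurs.
- $p_i=\mathbb P[i\in A]$ and $\bar k_i=\mathbb E[k_i\mid i\in A]$.
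- $b=\beta/(u+\beta)$ and $\bar m=(n+\chi)(1-b)$.

Equations (4.1) become
$$\mathbb E\mathsf K=\sum_ip_i\bar k_i=K,\qquad\mathbb EJ=\mathbb Em=\bar m,\qquad\chi+\sum_ip_i=(n+\chi)b .\tag{4.2}$$

We record some elementary properties of a single face, dropping the index $i$ and writing $y=L_i^2/2$. Given $\kappa$, the variable $j$ has weights $(yu)^j/(j!(j+\kappa)!)$ and mean $\sigma_\kappa=uf^{(\kappa+1)}(u)/f^{(\kappa)}(u)$. Lemma 2.6 gives $\mathrm{Var}(j\mid\kappa)\le\sigma_\kappa$. Since $\sigma_{\kappa+1}=\mathbb E[j(j-1)\mid\kappa]/\sigma_\kappa$, it follows that
$$\sigma_\kappa-1\le\sigma_{\kappa+1}\le\sigma_\kappa .\tag{4.3}$$
Given $i\in A$, the ratio of consecutive weights of $k$ is $x\sigma_{k+1}/(u(2k+5))$. By (4.3) and Lemma 2.6,
$$\mathrm{Var}(k\mid i\in A)\le\tfrac52\,\bar k .\tag{4.4}$$
Finally,
$$f'^2\le2ff'',\qquad 2\,\partial_za\preceq\partial_va\preceq5\,\partial_za .\tag{4.5}$$
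The first inequality follows from Cauchy–Schwarz and $(j+1)!^{-2}\le2/(j!(j+2)!)$. The others hold because corresponding coefficients have ratio $(2k+5)/(k+1)$.

**Lemma 4.2.** *We have*
$$\tfrac2{15}\le\beta/x\le\tfrac56,\qquad(1-p_i)\bar k_i\le4,\qquad\sum_ip_i^2\le40K,\qquad n\le2\bar m+40K .$$

*Proof.* Multiply the first equation of (4.1) by $\beta$ and subtract the third. This gives
$$\beta^2\sum_i\frac{\partial_ua_i}{Z_i}=\chi+\sum_i\mathbb P[k_i\ge1]\in[\chi,\chi+K].\tag{4.6}$$
By (4.5) and the second equation of (4.1), the left-hand side lies between $2K\beta/x$ and $5K\beta/x$. Since $\chi/K=2/3$, the first claim follows.

By (4.3) and (4.5), we have $\partial_xa\le\frac12\partial_ua\le af'/(2f)\le a^2/(2f)$. Thus $\bar k\le xa/(2f)$. Since $1-p\le f/(\beta a)$, we get $(1-p)\bar k\le x/(2\beta)\le4$.

We next show that $\bar k\ge p/40$. If $\mathbb P[k=0\mid i\in A]=f'/a$ is at most $\frac12$, then $\bar k\ge\frac12$. Otherwise,
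$$\bar k\ge\frac{xf''}{5a}\ge\frac{xf'^2}{10af}\ge\frac{\beta a}{40f}\ge\frac p{40}.$$
Now (4.2) gives the third claim. The last follows by summing $1\le2(1-p_i)+p_i^2$. ∎

Let $\mathbb P_\theta$ be the law obtained by reweighting $\mathbb P$ by $(1-\theta)^{|A|}$.

**Lemma 4.3.** *For $0\le\theta\le1/K$,*
$$\mathbb E_\theta(\mathsf K-K)^2\le CK,\qquad\mathbb E_\theta(m-\bar m)^2+\mathbb E_\theta(J-\bar m)^2\le C(\bar m+K).$$

*Proof.* The faces remain independent, and the conditional laws given $A$ do not change. The new probability $p_i'=(1-\theta)p_i/(1-\theta p_i)$ satisfies $0\le p_i-p_i'\le2\theta p_i(1-p_i)$ and $1-p_i'\le2(1-p_i)$.

By Cauchy–Schwarz and Lemma 4.2, we have $\sum p_i(1-p_i)\le C\sqrt{K\bar m}$. So the means of $\mathsf K$ and $m$ move by at most $2\theta K$ and $C\theta\sqrt{K\bar m}$ respectively. By (4.3), the means of $j_i$ given $i\in A$ and given $i\notin A$ differ by at most $1+\bar k_i$. So the mean of $J$ moves by at most $C\theta(\sqrt{K\bar m}+K)$.

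For the variances, we have $\mathrm{Var}_\theta\,m\le2\bar m$. By (4.4) and Lemma 4.2,
$$\mathrm{Var}_\theta\,k_i\le\tfrac52p_i\bar k_i+2p_i(1-p_i)\bar k_i^2\le Cp_i\bar k_i ,$$
so $\mathrm{Var}_\theta\,\mathsf K\le CK$. Since $\sigma_\kappa$ is $1$-Lipschitz in $\kappa$, we have $\mathrm{Var}_\theta\,j_i\le\mathbb E_\theta j_i+\mathrm{Var}_\theta\,\kappa_i$. These terms sum to at most $C(\bar m+K)$. ∎

We need one more positivity property. Let $\mathsf B$ have the Beta$(1,\frac32)$ law, so that $\mathbb E(\mathsf B/2)^k=3\,k!/(2k+3)!!$. Then $a_i(v,z)=\mathbb Ef_i'(v+z\mathsf B/2)$. Consequently,
$$f_i(v)=\frac1{2\pi}\int_0^{2\pi}e^{L_i\sqrt{2v}\cos\varphi}\,d\varphi,\qquad a_i(v,z)=\frac1{2\pi}\,\mathbb E\int_{w\in\mathbb R^2,\ |w|\le L_i}e^{w_1\sqrt{2v}+w_2\sqrt{z\mathsf B}}\,dw .\tag{4.7}$$
Both are Laplace transforms, at $(\sqrt v,\sqrt z)$, of positive measures invariant under the two coordinate reflections. Any product of these functions therefore has the form
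$$\int\cosh(s_1\sqrt v)\cosh(s_2\sqrt z)\,d\nu(s_1,s_2),\qquad\nu\ge0.\tag{4.8}$$
This applies in particular to $P_A(v,z)=\prod_{i\in A}a_i\prod_{i\notin A}f_i$.

We may thus enlarge the probability space by variables $\xi_1,\xi_2\ge0$ with the following property. Given $(A,\xi_1,\xi_2)$, the variables $J$ and $\mathsf K$ are independent, with laws $\varpi(\cdot\,;\xi_1)$ and $\varpi(\cdot\,;\xi_2)$. By Lemma 4.3, (2.3) and Chebyshev's inequality, the following event has $\mathbb P_\theta$-probability at least $\frac12$ for every $0\le\theta\le1/K$:
$$|m-\bar m|+|\xi_1-2\bar m|\le C\sqrt{\bar m+K},\qquad|\xi_2-2K|\le C\sqrt K .\tag{4.9}$$

### 4.3. Rough bounds and convexity

Set
$$M=\frac{\Gamma(n+\chi-\frac12)}{\Gamma(\chi-1)}\cdot\frac{b^{\chi-1}\prod_iZ_i}{(u+\beta)^n}.$$

**Proposition 4.4.** *We have $x^kQ(k)\le CM$ for $0\le k\le2K$, and $x^KQ(K)\ge Me^{-CK^{2/3}}$.*

*Proof.* Here $f$ again denotes $\sum_i\epsilon_if_i$. Let
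$$\widetilde Q(k)=[\epsilon^{[n]}z^k]\,\Phi^{-(\chi-1)}(1-f'(U))^{-1}.$$
The series $1-f'(U)-\Phi$ has non-negative coefficients and is divisible by $z$. Expand both $Q$ and $\widetilde Q$ in powers of this series. The terms of order $j\le k$ have ratio $(\chi-1+j)/(\chi-1)$. Hence $\widetilde Q(k)\le Q(k)\le C\widetilde Q(k)$ for $k\le2K$, and it suffices to bound $\widetilde Q$.

Lagrange inversion, in the form $H(U)/(1-f'(U))=\sum_m[v^m]H(v)f(v)^m$, gives
$$\widetilde Q(k)=\sum_{A\subset[n]}\frac{\Gamma(\chi-1+|A|)}{\Gamma(\chi-1)}\,m!\,[v^mz^k]P_A,\qquad m=n-|A| .\tag{4.10}$$
By the definition of the random variables,
$$[v^jz^k]P_A=\beta^{-|A|}u^{-j}x^{-k}\Bigl(\prod_iZ_i\Bigr)\,\mathbb P[A,\ J=j,\ \mathsf K=k].\tag{4.11}$$
Put $\omega_m=m!/\Gamma(m+\frac12)\asymp\sqrt{m+1}$. Express $\Gamma(\chi-1+|A|)\Gamma(m+\frac12)$ as a Beta integral, and use $\beta=b(u+\beta)$ and $u=(1-b)(u+\beta)$. We obtain
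$$x^k\widetilde Q(k)=M\int_0^1\Bigl(\frac sb\Bigr)^{\chi-2}\,\mathbb E\bigl[R_s\,\omega_m\,\varpi(m;\xi_1)\,\varpi(k;\xi_2)\bigr]\frac{ds}{b\sqrt{1-s}},\tag{4.12}$$
where $R_s=(s/b)^{|A|}\bigl(\frac{1-s}{1-b}\bigr)^m$.

*Upper bound.* By (2.2), the expectation is at most $C\,\mathbb ER_s$. Independence, the inequality $\log w\le w-1$ and (4.2) give
$$\mathbb ER_s=\prod_i\Bigl(p_i\frac sb+(1-p_i)\frac{1-s}{1-b}\Bigr)\le e^{-\chi(s/b-1)} .$$
We have $w^{\chi-2}e^{-\chi(w-1)}\le e^{2-2w}$ for $w\geq0$. The integral in (4.12) is therefore at most
$$C\int_0^1e^{-2s/b}\frac{ds}{b\sqrt{1-s}}\le C'.$$

*Lower bound when $\bar m>K^{2/3}$.* Restrict (4.12) to $s=b(1-\theta)/(1-\theta b)$ with $0\le\theta\le1/K$. Then $s\le b$ and $R_s=(1-\theta)^{|A|}(1-\theta b)^{-n}$, so reweighting by $R_s$ gives $\mathbb P_\theta$. Using $\log(1-w)\ge-w-w^2$ for $0\le w\le\frac12$, together with (4.2) and Lemma 4.2, we find
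$$\Bigl(\frac sb\Bigr)^{\chi}\mathbb ER_s=\frac{(1-\theta)^\chi\prod_i(1-\theta p_i)}{(1-\theta b)^{n+\chi}}\ge\exp\Bigl(-\theta^2\Bigl(\chi+\sum_ip_i^2\Bigr)\Bigr)\ge c .$$
Moreover $|ds/d\theta|\ge b(1-b)$. The last inequality of Lemma 4.2 gives $1-b=\bar m/(n+\chi)\ge c/K$.

On the event (4.9) we have $m\sim\bar m$ and $\xi_1\sim2\bar m$, because $\sqrt{\bar m+K}=o(\bar m)$. On this event, (2.2) gives
$$\omega_m\varpi(m;\xi_1)\ge c\,e^{-C(\bar m+K)/\bar m}\ge e^{-C'K^{1/3}},\qquad\varpi(K;\xi_2)\ge cK^{-1/2}.$$
Thus $x^K\widetilde Q(K)\ge Me^{-CK^{1/3}}$.

*Lower bound when $\bar m\le K^{2/3}$.* Now $n\le CK$ by Lemma 4.2. By (4.5) we have $\partial_vP_A\succeq2\partial_zP_A$. Iterating this gives
$$m!\,[v^mz^K]P_A\ge K^m\,[v^0z^{K+m}]P_A .$$
Insert this in (4.10) and apply (4.11). Since $\Gamma(\chi-1+n-m)\ge\Gamma(\chi-1+n)(n+\chi)^{-m}$ and $\beta\le u+\beta$, we get
$$x^K\widetilde Q(K)\ge M\,\frac{\Gamma(n+\chi-1)}{\Gamma(n+\chi-\frac12)}\;\mathbb E\Bigl[\Bigl(\frac{K\beta}{(n+\chi)x}\Bigr)^m\varpi(0;\xi_1)\,\varpi(K+m;\xi_2)\Bigr].$$
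The ratio of Gamma functions is at least $cK^{-1/2}$, and $K\beta/((n+\chi)x)\ge c$. On the event (4.9), both $m$ and $\xi_1$ are $O(K^{2/3})$. By (2.2), each of the three factors in the expectation is at least $e^{-CK^{2/3}}$ on that event. ∎

*Proof of Theorem 3.4.* The series $U$ has non-negative coefficients. Hence $Q(k)$ is a combination of the numbers $[v^jz^k]\prod_{i\in A}a_i$, with non-negative weights that do not depend on $k$. By (4.8), the sequence $(2k)!\,Q(k)$ consists of the even moments of a positive measure. It is therefore log-convex.

Put $\phi(j)=\log\bigl(Q(K-j)/(x^jQ(K))\bigr)$ for $|j|\le K$. Log-convexity shows that the second differences of $\phi$ are at least $-C/K$ for $|j|\le K/2$. Proposition 4.4 gives $\phi(j)\le CK^{2/3}$ for all $|j|\le K$. This already proves the theorem for $j>K^{5/6}$.

Let $j_0=\lfloor K^{5/6}\rfloor$. The function $\phi(j)+Cj^2/K$ is convex on the integers of $[-j_0,j_0]$. It vanishes at $0$ and is at most $C'K^{2/3}$ at both endpoints. Its absolute value is therefore at most $C'K^{2/3}|j|/j_0$. Thus $|\phi(j)|\le C''|j|K^{-1/6}$ for $|j|\le j_0$. ∎

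### 4.4. The scale

*Proof of Theorem A(1).* Keep $u$ and $\beta$ fixed. By (4.7), $\log Z_i$ is a convex function of $\sqrt x$ with slope at most $L_i$. Since $2\mathbb Ek_i=\sqrt x\,\partial_{\sqrt x}\log Z_i$, this gives
$$\log\frac{Z_i}{f_i(u)+\beta f_i'(u)}\le2\,\mathbb Ek_i\le L_i\sqrt x .$$
By Lemma 4.2,
$$Z_i\ge1+\beta a_i(0,x)=1+\frac{3\beta}x\bigl(S(L_i\sqrt x)-1\bigr)\ge\tfrac25S(L_i\sqrt x).$$
We also have $f_i+\beta f_i'\le(1+L_i^2x)e^{L_i\sqrt{2u}}$. Summing over $i$, we get for every $\varepsilon>0$
$$\bigl(1-\varepsilon-\sqrt{2u/x}\bigr)|L|\sqrt x-C_\varepsilon n\le2K\le|L|\sqrt x .$$
By (4.2), $u/\beta=\bar m/(\chi+\sum p_i)\le n/\chi\to0$. Hence $u/x\to0$, and $|L|\sqrt x\sim2K\sim6g$. ∎

*Proof of Theorem A(2).* By scaling take $L_0=\sqrt2$, so that $f_i(v)=I_0(2\sqrt v)$. Lemma 4.2 and (4.2) give $p_i\to0$, $\mathbb E\kappa_i\to0$ and $\mathbb Ej_i\to1$. By (4.3), $uf_i'(u)/f_i(u)\to1$. The left-hand side is strictly increasing in $u$, so $u\to u_0=r_0^2/4$.

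Next, $\beta/u=(\chi+np_i)/(n-np_i)\to0$, so $x\to0$. It follows that $\mathbb P[k_i\ge1]\sim\mathbb Ek_i$ and $\partial_ua_i\sim5\partial_xa_i\sim f_i''(u_0)$. Equation (4.6) now gives $\beta/x\to(\chi+K)/(5K)=1/3$.

The second equation of (4.1) becomes $K/n\sim x^2f_i''(u_0)/(15f_i(u_0))$. The differential equation $uf_i''+f_i'=f_i$ gives $f_i''/f_i=(u_0-1)/u_0^2$ at $u_0$. Solving for $x$ proves the claim. ∎

## 5. The spectrum of all cycles

In this section $|L|=12g$ and $W=O(\sqrt g)$. At least half of the faces have length at most $24g/n$, so $W\ge n/(2S(12g/n))$. This forces $n=o(g)$. Hence $\mu\to1$, and Theorem A and Lemma 3.8 apply without rescaling.

### 5.1. Volume estimates

**Lemma 5.1.** *Let $X=2h-2+p>0$, $D=3h-3+p$ and $\rho>0$. Set*
$$\mathcal U=\frac{3^X(X-1)!}{4^h\sqrt{D+1}}\,\rho^{-2D}\prod_{i=1}^pS(\rho\ell_i).$$
*Then $V_{h,p}(\ell)\le C\,\mathcal U$. Conversely, $V_{h,p}(\ell)\ge c_R\,\mathcal U$ if $h$ is large and*
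$$\Bigl|\sum_i(\rho\ell_i\coth\rho\ell_i-1)-2D\Bigr|\le\sqrt D,\qquad\sum_i\frac1{S(\rho\ell_i)}\le R\sqrt h .$$

*Proof.* Let $d_i$ be independent, with weights $(\rho\ell_i)^{2d}/(2d+1)!$. By (2.1),
$$V_{h,p}(\ell)=\mathcal U\sqrt{D+1}\;\mathbb E[\mathsf C(d)\mathbf 1_{|d|=D}].$$
The function $S$ is the Laplace transform of the uniform law on $[-1,1]$. So every partial sum of the $d_i$ is a mixture of the laws $\varpi$. The upper bound follows from (2.2) and Lemma 2.4.

We have $2\mathbb Ed_i=\rho\ell_i\coth\rho\ell_i-1$, and Lemma 2.6 gives $\mathrm{Var}\,d_i\le\mathbb Ed_i$. By (2.2) and (2.3), it follows that $\mathbb P[|d|=D]\ge c/\sqrt D$. The number $\zeta$ of zero entries satisfies
$$\mathbb E[\zeta\mathbf 1_{|d|=D}]=\sum_i\mathbb P[d_i=0]\;\mathbb P\Bigl[\sum_{j\ne i}d_j=D\Bigr]\le\frac{CR\sqrt h}{\sqrt D}.$$
Thus $\zeta\le C'R\sqrt h$ on at least half of the event $|d|=D$. There Lemma 2.4 gives $\mathsf C(d)\ge c_R$. ∎

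Define $\rho$ by $\sum_i\rho L_i\coth\rho L_i=6g-6+3n$, and put $W_\rho=\sum_i1/S(\rho L_i)$. Since $t\le t\coth t\le t+1$, we have
$$6g-6+2n\le12g\rho\le6g-6+3n .\tag{5.1}$$
So $\rho\to\frac12$, and $\rho\ge\frac12$ when $n\ge3$. In all cases $W_\rho\le W+2$. Both bounds of Lemma 5.1 therefore apply to $V_{g,n}(L)$.

**Proposition 5.2.** *Fix $B$ and $r\in\{1,2\}$. Consider the multicurves of $\Sigma$ with $r$ components, each of length at most $B$, that cut $\Sigma$ into a piece of genus $0$ and a piece of genus $g+1-r$. Their expected number is $O(W_\rho^{3-r}/g)$.*

*Proof.* Let $I$ be the set of faces in the piece of genus $0$, and let $q=|I|\ge3-r$. Put $\theta=n/W_\rho\ge1$. Apply Theorem 2.1. Then use the upper bound of Lemma 5.1, with parameter $\rho/\sqrt\theta$ for the piece of genus $0$ and parameter $\rho$ for the other piece.

The values of $X$ for the two pieces add up to $n+\chi$. The first equals $q+r-2$ and the second is at least $\chi$. The second piece also has $D\ge K-1$, which is comparable to $K+n$. So the contribution of $I$ is at most
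$$C_B\,\frac{(q+r-3)!}{\chi^{q+r-2}}\;\theta^{r-3}\prod_{i\in I}\frac{\theta\,S(\rho L_i/\sqrt\theta)}{S(\rho L_i)} .$$
Comparing Taylor coefficients gives $\theta S(t/\sqrt\theta)\le\theta+S(t)$. The sum of the products over $|I|=q$ is thus at most $(\theta W_\rho+n)^q/q!=(2n)^q/q!$. Since $n=o(\chi)$, the total is at most
$$C_B\Bigl(\frac{W_\rho}n\Bigr)^{3-r}\chi^{2-r}\sum_{q\ge3-r}\Bigl(\frac{2n}\chi\Bigr)^q=O\Bigl(\frac{W_\rho^{3-r}}g\Bigr).\qquad∎$$

### 5.2. Below the threshold

*Proof of Theorem C.* Fix $T$. With probability tending to $1$, the event $\mathcal G$ holds and there is no multicurve as in Proposition 5.2 with $B=4T$. Consider the simple closed curves of length at most $4T$ that are not null-homotopic in $\Sigma$. On this event they have two properties.

- (α) If such a curve is contractible in $\widehat\Sigma$, it is peripheral.
- (β) If two such curves are disjoint, and are non-contractible and isotopic in $\widehat\Sigma$, they are isotopic in $\Sigma$.

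For (β), note that the two curves are non-separating on $\mathcal G$. The complement of the annulus between them is thus connected, as required in Proposition 5.2.

We claim that every connected subgraph of length at most $2T$ has first Betti number at most $1$. Otherwise it contains a connected subgraph of Betti number $2$. Let $P$ be a regular neighbourhood of the latter. By the definition of $\mathcal G$, some boundary component of $P$ is contractible in $\widehat\Sigma$, and by (α) it is peripheral.

Since $g\geq2$, the surface $P$ is then a pair of pants, and its other two boundary curves are isotopic in $\widehat\Sigma$. If they are contractible, they are peripheral, and $g=0$. If they are not, (β) shows that they bound an annulus outside $P$, and $g=1$. Both cases are impossible, which proves the claim.

Every primitive non-backtracking closed walk of length at most $T$ is therefore a cycle, and distinct such cycles are disjoint. By (α) and (β), the non-peripheral ones represent distinct non-trivial classes of $\widehat\Sigma$. Together with Lemma 3.8(3), this shows that $\Lambda$, $\bar\Lambda$ and $\widehat\Lambda$ coincide on $[0,T]$. Theorem A completes the proof. ∎

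### 5.3. At the threshold

*Proof of Theorem D.* All faces have length $L_0=12g/n=\log g+O(1)$. By (5.1) we have $\rho L_0=\frac12\log g+O(1)$, so $W_\rho\asymp W\asymp\sqrt g$. Let $N$ be the number of simple closed curves of length at most $1$ that cut off a pair of pants containing two faces.

Let $\gamma$ be such a curve, of length $\ell$. The ribbon graph induced on its pair of pants has an edge of length $L_0-\ell/2$ between the two faces. The dual arc of this edge is a dual arc of $G$, and $\gamma$ bounds a neighbourhood of this arc and the two faces. A face is adjacent to at most one edge longer than $L_0/2$. Distinct curves counted by $N$ are therefore disjoint and enclose disjoint pairs of faces.

For $r=1,2$, Theorem 2.1 thus gives
$$\mathbb E[N(N-1)\cdots(N-r+1)]=\frac{n!}{2^r(n-2r)!}\int_{[0,1]^r}\frac{V_{g,n-r}(\ell,L_0,\dots,L_0)}{V_{g,n}(L)}\prod_s\ell_s\,d\ell_s .$$
Both bounds of Lemma 5.1 apply to the numerator with the same $\rho$, because the sum in its first hypothesis changes by $O(\log g)$. The right-hand side is therefore of order $(W_\rho^2/g)^r\asymp1$. By Cauchy–Schwarz, $\mathbb P[N\ge1]\ge c$.

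Let $N^{\mathrm{cyc}}$ and $\widehat N$ count the points of $\Lambda$ and $\widehat\Lambda$ in $[0,1]$. No cycle of length at most $1$ is peripheral. On $\mathcal G$, with $T=1$, choose a shortest cycle in each of the $\widehat N$ classes. In particular $N^{\mathrm{cyc}}\ge\widehat N$.

If also $N\ge1$, consider the support of the non-backtracking walk of a curve counted by $N$. Either it is a contractible cycle, or it contains two distinct cycles. In the second case, Lemma 3.8(2) shows that at most one of them was chosen. In both cases $N^{\mathrm{cyc}}\ge\widehat N+1$.

By Theorem A, $\widehat N$ converges to a Poisson variable of mean $\int_0^1\lambda$. It follows that
$$\liminf_{g\to\infty}\bigl(\mathbb Ee^{-\widehat N}-\mathbb Ee^{-N^{\mathrm{cyc}}}\bigr)>0 .$$
So $N^{\mathrm{cyc}}$ does not have the same limit, and $\Lambda$ does not converge to $\Pi$. ∎
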